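\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\id{\mathrm{id}}
\def\ID{\mathrm{Id}}
\def\oone{\mathbbm{1}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\MM{\mathbf{M}}
\def\Alg{\mathbf{Alg}}
\def\astAlg{{\ast\text{-}\mathbf{Alg}}}
\def\CCC{\mathfrak{C}}
\def\DDD{\mathfrak{D}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\sk{\vspace{2mm}}
\newcommand\und[1]{\underline{#1}}
\newcommand\ovr[1]{\overline{#1}}
\newcommand\prof[2]{\big(\substack{#1\\ #2}\big)}

\title{Generators, relations and the change of\\ colored $\ast$-operad adjunction}
\author{Claude}
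\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A morphism of colored $\ast$-operads induces an involutive adjunction between
the categories of algebras and an adjunction between the categories of
$\ast$-algebras. We give a short and self-contained proof of this theorem of
Benini, Schenkel and Woike, valid in every cocomplete involutive closed symmetric
monoidal category. The left adjoint is written down by generators and two families
of relations, and its compatibility with involutions is read off from one
identity. The argument needs no monoidal structure on symmetric sequences,
no monads and no colimits of algebras. It yields an explicit formula for the
involution on the extended algebra, which we illustrate in algebraic quantum
field theory.
\end{abstract}

\paragraph*{Keywords:} involutive categories, colored operads, $\ast$-algebras,
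operadic left Kan extension, algebraic quantum field theory

\paragraph*{MSC 2020:} 18M60, 18A40, 81T05

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Consider a homomorphism $K\to S$ of commutative rings with involution and a
$K$-module $V$ with a compatible involution. The extension of scalars
$S\otimes_K V$ is generated by symbols $s\otimes v$, subject to
$sk\otimes v=s\otimes kv$, and it inherits the involution
$(s\otimes v)^\ast=s^\ast\otimes v^\ast$. This presentation is all that one needs
in order to see that extension is left adjoint to restriction, both with and
without involutions.
\sk

Benini, Schenkel and Woike \cite{BSW} established an operadic version of this
fact. Working in the framework of involutive categories
\cite{BeggsMajid,Egger,Jacobs}, they introduced colored $\ast$-operads and proved
that pullback along any morphism of these is the right adjoint in an involutive
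adjunction between algebras, and in an adjunction between $\ast$-algebras
\cite[Theorem 6.6]{BSW}. This is the result that makes local-to-global extensions
of quantum field theories \cite{BSWoperads} available for $\ast$-algebras of
observables. See \cite{AnastopoulosBenini} for a later application and
\cite{YauInv} for a textbook account of involutive operads.

The proof in \cite{BSW} has several layers. Symmetric sequences are made into an
involutive monoidal category, change of colors into an involutive monoidal functor,
and each $\ast$-operad into an involutive monad. The left adjoint comes from the
adjoint lifting theorem, which in turn relies on the existence of reflexive
coequalizers of operad algebras, cf.\ \cite[Section 2.2]{BSWoperads}. A diagram chase
then provides its involutive structure, and a $2$-functor carries the adjunction
over to $\ast$-algebras.
\sk

In this paper we prove the same theorem, in the same generality, by the method
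that works for rings. There are three observations.
\begin{itemize}
\item[(1)] In the axioms for operads and their algebras, every variable occurs once
on each side. Such identities survive conjugation. This replaces
the involutive monoidal category of symmetric sequences and the involutive monad.
\item[(2)] If the relations of the extended algebra are imposed on one input at a
time, then operadic composition takes relations to relations. One colimit in the
target category therefore gives the left adjoint. This replaces
the adjoint lifting theorem and the theory of colimits of algebras.
\item[(3)] Conjugation commutes with restricting a morphism to the generators, see
\eqref{eqn:key}. Each remaining assertion of the theorem is a one-line consequence.
\end{itemize}
Beyond the definitions and basic category theory, the only input is Mac Lane's
coherence theorem \cite[Chapter XI]{MacLane}.
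\sk

The individual ideas have precedents. Our left adjoint is a componentwise form of
the relative composition product $\P\circ_\O A$ of \cite{Rezk,Fresse}.
The closest construction is the coend formula of Horel \cite[Section 1]{Horel}
for simplicial operads, which is justified there by Day convolution and reflexive
coequalizers. The involutive structure on the left adjoint is a mate in the sense
of Kelly's doctrinal adjunction \cite{Kelly}, and it is the same one as in
\cite[Proposition 2.12]{BSW}. Calculating with variables in monoidal categories is
a standard device, see e.g.\ \cite{Jay}, and so is regarding a lax monoidal functor
as a map of multicategories, see e.g.\ \cite{Elmendorf}. Componentwise definitions of
$\ast$-operads are also used in \cite{AnastopoulosBenini}. Our contribution is the
direct route to the theorem that results from combining these ideas.
\sk

The paper is organized as follows:
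Section \ref{sec:invcat} recalls involutive categories and sets up our two rules of
calculation. Section \ref{sec:astOp} recalls colored $\ast$-operads and their
algebras, and Remark \ref{rem:dictionary} matches our formulation with that of
\cite{BSW}. In Section \ref{sec:adjunction} we construct the left adjoint and prove
the main result, Theorem \ref{theo:main}. Section \ref{sec:further}, which is not
needed for this proof, recovers the results of \cite{BSW} on symmetric sequences by
the same method and works out an example from quantum field theory.

\paragraph*{Notations:} Composition and whiskering are written by juxtaposition.
Underlined letters stand for finite, possibly empty, lists
$\und{c}=(c_1,\dots,c_n)$. Maps are applied to lists entry by entry, and
$\und{c}\sigma:=(c_{\sigma(1)},\dots,c_{\sigma(n)})$ for a permutation
$\sigma\in\Sigma_n$. Associators and unitors of the target category are suppressed.


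\section{\label{sec:invcat}Involutive categories}
\subsection{Basic definitions}
Our conventions are those of \cite{Jacobs,BSW}.

\begin{defi}\label{def:invcat}
An {\em involutive category} $(\CC,J,j)$ is a category with an endofunctor $J$ and
a natural isomorphism $j:\ID\to J^2$ such that $jJ=Jj$.
\begin{itemize}
\item[(a)] An {\em involutive functor} $(F,\nu):(\CC,J,j)\to(\CC',J',j')$ is a functor
with a natural transformation $\nu:FJ\to J'F$ such that $(J'\nu)(\nu J)(Fj)=j'F$.
Identity functors carry $\nu=\id$, and composition is given by
$(F',\nu')(F,\nu)=(F'F,(\nu'F)(F'\nu))$.
\item[(b)] A natural transformation $\zeta:(F,\nu)\to(G,\chi)$ is {\em involutive} if
$\chi\,(\zeta J)=(J'\zeta)\,\nu$. An {\em involutive adjunction} is an adjunction
between involutive functors whose unit and counit are involutive.
\item[(c)] A {\em $\ast$-object} is an object $X$ with a morphism $\ast_X:X\to JX$
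such that $(J\ast_X)\,\ast_X=j_X$. A {\em $\ast$-morphism} is a morphism $h:X\to Y$
such that $\ast_Y\,h=(Jh)\,\ast_X$.
\item[(d)] An {\em involutive (symmetric) monoidal category} is a (symmetric) monoidal
category with an involutive structure for which $J=(J,J_2,J_0)$ is a lax (symmetric)
monoidal functor and $j$ is a monoidal natural transformation.
\end{itemize}
\end{defi}

From now on $(\MM,J,j)$ is a cocomplete involutive closed symmetric monoidal category,
with tensor product $\otimes$ and unit $I$. The example to keep in mind is that of
complex vector spaces, with $J$ given by complex conjugation.

\subsection{Terms, conjugates and presentations}
A {\em multimorphism} is an $\MM$-morphism $m:X_1\otimes\cdots\otimes X_n\to Y$, with
source $I$ if $n=0$. We write it as $m(x_1,\dots,x_n)$, where $x_i$ is a formal
variable of type $X_i$. Substituting such expressions into each other produces
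{\em terms}. A term without repeated variables denotes a morphism out of the tensor
product of the types of its variables, built from composition, $\otimes$ and the
symmetry. An {\em identity} is an equality of two such morphisms, whose terms
contain the same variables, each exactly once. By the coherence theorem, the validity
of an identity does not depend on how the variables are ordered or bracketed, and
valid identities are stable under substitution. All formulas with variables below
have this meaning. In particular, we do not assume that objects of $\MM$ have elements.
\sk

Let $J_n:JX_1\otimes\cdots\otimes JX_n\to J(X_1\otimes\cdots\otimes X_n)$ be the iterate
of $J_2$, with $J_1=\id$ and $J_0$ as given. The {\em conjugate} of a multimorphism $m$ is
\begin{equation}
\ovr{m}\,:=\,(Jm)\,J_n\,:\,JX_1\otimes\cdots\otimes JX_n~\longrightarrow~JY\quad.
\end{equation}

\begin{lem}\label{lem:conj}
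\begin{itemize}
\item[(a)] A valid identity remains valid if every type $X$ is replaced by $JX$ and
every multimorphism by its conjugate.
\item[(b)] Every multimorphism satisfies $j(m(\und{x}))=\ovr{\ovr{m}}(j\und{x})$.
\end{itemize}
\end{lem}
\begin{proof}
The axioms of a lax symmetric monoidal functor give
$J_{k_1+\cdots+k_n}=J_n\,(J_{k_1}\otimes\cdots\otimes J_{k_n})$, and they show that $J_n$
commutes with permutations of the factors. Since $J_n$ is natural, conjugation
therefore preserves substitution, reordering of variables and identity morphisms.
This proves (a). Because $j$ is monoidal and natural,
$\ovr{\ovr{m}}\,j^{\otimes n}=(J^2m)\,(JJ_n)\,J_n\,j^{\otimes n}=(J^2m)\,j=j\,m$,
which is (b).
\end{proof}

A {\em presentation} consists of a set of objects $G_s$ and a set of spans
$G_s\leftarrow N\to G_{s'}$, called {\em relations}. The object $X$ that it presents is
the colimit of this diagram in $\MM$, and the canonical morphisms $G_s\to X$ are its
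{\em generators}.

\begin{lem}\label{lem:gen}
Let $X_1,\dots,X_m$ be presented objects and $Y,Z\in\MM$. Composition with the
generators identifies morphisms $Z\otimes X_1\otimes\cdots\otimes X_m\to Y$ with
those families $Z\otimes G_{s_1}\otimes\cdots\otimes G_{s_m}\to Y$ that respect the
relations of each $X_k$ separately, with generators in all other places.
\end{lem}
\begin{proof}
The case $m=0$ is trivial. As $\MM$ is closed, tensoring with
$Z\otimes X_1\otimes\cdots\otimes X_{m-1}$ preserves the colimit $X_m$. So we have to give
a morphism out of $Z\otimes X_1\otimes\cdots\otimes X_{m-1}\otimes G_s$ for each generator of
$X_m$, and to check an equality on $Z\otimes X_1\otimes\cdots\otimes X_{m-1}\otimes N$ for each
relation. Apply induction, with $Z\otimes G_s$ and $Z\otimes N$ in place of $Z$.
\end{proof}


\section{\label{sec:astOp}Colored $\ast$-operads and their algebras}
We use the componentwise definition of operads and algebras,
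cf.\ \cite[Definitions 11.2.1 and 13.2.3]{Yau}.

\begin{defi}\label{def:operad}
Let $\CCC$ be a non-empty set. A {\em $\CCC$-colored operad} $\O$ consists of objects
$\O\prof{t}{\und{c}}\in\MM$, for all colors $t\in\CCC$ and lists of colors $\und{c}$,
together with right permutation actions
$\O\prof{t}{\und{c}}\to\O\prof{t}{\und{c}\sigma}$, written $o\mapsto o\sigma$,
units $\oone:I\to\O\prof{t}{t}$ and compositions
$\gamma:\O\prof{t}{\und{c}}\otimes\bigotimes_{k=1}^m\O\prof{c_k}{\und{b}_k}\to
\O\prof{t}{(\und{b}_1,\dots,\und{b}_m)}$. With $\und{o}=(o_1,\dots,o_m)$, the axioms are
\begin{subequations}
\begin{gather}
\gamma\big(\gamma(o;\und{o});\und{r}_1,\dots,\und{r}_m\big)
=\gamma\big(o;\gamma(o_1;\und{r}_1),\dots,\gamma(o_m;\und{r}_m)\big)\quad,\label{eqn:assoc}\\
\gamma(\oone;o)=o=\gamma(o;\oone,\dots,\oone)\quad,\label{eqn:unit}\\
\gamma(o\sigma;\und{o}\sigma)=\gamma(o;\und{o})\,\widehat{\sigma}\quad,\qquad
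\gamma(o;o_1\sigma_1,\dots,o_m\sigma_m)=\gamma(o;\und{o})\,(\sigma_1\oplus\cdots\oplus\sigma_m)\quad,
\label{eqn:equiv}
\end{gather}
\end{subequations}
where $\widehat{\sigma}$ permutes the blocks $\und{b}_1,\dots,\und{b}_m$ according to $\sigma$.
An {\em $\O$-algebra} $A$ consists of objects $A_t\in\MM$ and actions
$\alpha:\O\prof{t}{\und{c}}\otimes\bigotimes_i A_{c_i}\to A_t$ such that
\begin{subequations}
\begin{gather}
\alpha\big(\gamma(o;\und{o});\und{a}_1,\dots,\und{a}_m\big)
=\alpha\big(o;\alpha(o_1;\und{a}_1),\dots,\alpha(o_m;\und{a}_m)\big)\quad,\label{eqn:algassoc}\\
\alpha(\oone;a)=a\quad,\qquad \alpha(o\sigma;\und{a}\sigma)=\alpha(o;\und{a})\quad.\label{eqn:algunit}
\end{gather}
\end{subequations}
The morphisms in the category $\Alg(\O)$ are the families $A_t\to A'_t$ that preserve the actions.
\end{defi}

A morphism $(f,\phi)$ from $\O$ to a $\DDD$-colored operad $\P$ consists of a map
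$f:\CCC\to\DDD$ and morphisms $\phi:\O\prof{t}{\und{c}}\to\P\prof{ft}{f\und{c}}$ that
preserve permutation actions, units and compositions. We usually omit $f$ from the
notation. The {\em pullback functor} $R_\phi:\Alg(\P)\to\Alg(\O)$ sends $(B,\beta)$ to the
objects $B_{ft}$ with action $\beta(\phi(o);\und{b})$. Note that $R_\phi R_\psi=R_{\psi\phi}$.
\sk

All these axioms are identities. By Lemma \ref{lem:conj}~(a), conjugating the structure
maps thus gives an operad $J\O$, an operad morphism $J\phi:J\O\to J\P$ and a functor
$J:\Alg(\O)\to\Alg(J\O)$, $(A,\alpha)\mapsto(JA,\ovr{\alpha})$. We have
\begin{equation}\label{eqn:JR}
J\,R_\phi\,=\,R_{J\phi}\,J\quad,
\end{equation}
as both sides send $B$ to the objects $JB_{ft}$ with action $\ovr{\beta}((J\phi)(o);\und{x})$.
By Lemma \ref{lem:conj}~(b), $j:\O\to J^2\O$ is an operad morphism and
$j_A:A\to R_jJ^2A$ is an $\O$-algebra morphism.

\begin{defi}\label{def:astOp}
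A {\em colored $\ast$-operad} is a colored operad $\O$ with an operad morphism
$\ast:\O\to J\O$, $o\mapsto o^\ast$, that is the identity on colors and satisfies
$(J\ast)\,\ast=j$. A {\em morphism of colored $\ast$-operads} is an operad morphism with
$\ast\,\phi=(J\phi)\,\ast$.
\end{defi}

For a colored $\ast$-operad we set $J_\O:=R_\ast J:\Alg(\O)\to\Alg(\O)$.
Explicitly, $J_\O A$ is $JA$ with the action $\ovr{\alpha}(o^\ast;\und{x})$.

\begin{propo}\label{propo:invAlg}
The triple $(\Alg(\O),J_\O,j)$ is an involutive category. Every morphism $\phi:\O\to\P$
of colored $\ast$-operads satisfies $R_\phi J_\P=J_\O R_\phi$ and $R_\phi j=jR_\phi$, so that
$(R_\phi,\id)$ is an involutive functor.
\end{propo}
\begin{proof}
From \eqref{eqn:JR} we obtain
\begin{equation}
J_\O^2=R_{(J\ast)\ast}\,J^2=R_j\,J^2\quad,\qquad
R_\phi J_\P=R_{\ast\phi}\,J=R_{(J\phi)\ast}\,J=J_\O R_\phi\quad.
\end{equation}
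The first equation shows that $j_A$ is an algebra morphism $A\to J_\O^2A$. Its invertibility,
its naturality and the equations $jJ_\O=J_\O j$ and $R_\phi j=jR_\phi$ hold color by color.
\end{proof}

\begin{defi}
The category $\astAlg(\O)$ of {\em $\ast$-algebras} over $\O$ is the category of
$\ast$-objects in $(\Alg(\O),J_\O,j)$.
\end{defi}

\begin{rem}\label{rem:dictionary}
These are the definitions of \cite[Sections 5 and 6]{BSW}, written in components.
There, operads are monoids for the circle product of symmetric sequences, and algebras are
given by maps $\O\circ A\to A$. The coend defining $X\circ Y$ carries a family of
multimorphisms $\pi(x;y_1,\dots,y_m)$ that is universal among those satisfying
\eqref{eqn:equiv} with $\pi$ in place of $\gamma$. Composing with $\pi$ gives the usual
translation to Definition \ref{def:operad}, and it turns the functor $(f,\phi)^\ast$ of
\cite{BSW} into $R_\phi$. The comparison maps $JX\circ JY\to J(X\circ Y)$ and
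$I_\circ\to JI_\circ$ of \cite[Section 4.2]{BSW} are by definition $J_{m+1}$ and $J_0$ on
each summand. Hence the induced maps $J\O\circ J\O\to J\O$, $I_\circ\to J\O$ and
$J\O\circ JA\to JA$ have components $\ovr{\gamma}$, $\ovr{\oone}$ and $\ovr{\alpha}$.
The conditions in \cite[Remark 5.3]{BSW} therefore become Definition \ref{def:astOp},
and the functor called $J_\O$ there is the one above.
\end{rem}


\section{\label{sec:adjunction}The change of $\ast$-operad adjunction}
\subsection{Extension by generators and relations}
Fix an operad morphism $(f,\phi):(\CCC,\O)\to(\DDD,\P)$ and put $R:=R_\phi$. We abbreviate
$p\circ_i p':=\gamma(p;\oone,\dots,p',\dots,\oone)$, with $p'$ in the $i$-th input.
Given an $\O$-algebra $(A,\alpha)$ and $d\in\DDD$, let $(LA)_d\in\MM$ be the object
presented by the generators
\begin{equation}
\iota\,:\,\P\prof{d}{f\und{c}}\otimes A_{c_1}\otimes\cdots\otimes A_{c_n}~\longrightarrow~(LA)_d\quad,
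\end{equation}
one for each list $\und{c}$ in $\CCC$, and all well-typed relations of the form
\begin{subequations}\label{eqn:relations}
\begin{align}
\iota(p\sigma;\und{a}\sigma)\,&=\,\iota(p;\und{a})\quad,\label{eqn:R1}\\
\iota\big(p\circ_i\phi(o);\,\und{a}',\und{a},\und{a}''\big)\,&=\,
\iota\big(p;\,\und{a}',\alpha(o;\und{a}),\und{a}''\big)\quad,\label{eqn:R2}
\end{align}
\end{subequations}
where $\und{a}'$ has length $i-1$. We define $\eta_A:A_t\to(LA)_{ft}$ and a $\P$-action on $LA$ by
\begin{equation}\label{eqn:action}
\eta_A(a):=\iota(\oone;a)\quad,\qquad
\mu\big(q;\iota(p_1;\und{a}_1),\dots,\iota(p_m;\und{a}_m)\big):=
\iota\big(\gamma(q;\und{p});\und{a}_1,\dots,\und{a}_m\big)\quad.
\end{equation}

\begin{propo}\label{propo:L}
The pair $(LA,\mu)$ is a well-defined $\P$-algebra and $\eta_A:A\to RLA$ is an $\O$-algebra
morphism. For every $\P$-algebra $(B,\beta)$, the map
\begin{equation}\label{eqn:flat}
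\Alg(\P)(LA,B)~\longrightarrow~\Alg(\O)(A,RB)\quad,\qquad h~\longmapsto~h^\flat:=(Rh)\,\eta_A
\end{equation}
is a bijection. Hence $L$ extends to a left adjoint of $R$ with unit $\eta$.
\end{propo}
\begin{proof}
{\em The action.} By Lemma \ref{lem:gen}, it suffices to check the relations in one
argument $\iota(p_k;\und{a}_k)$ at a time. Let $l$ be the total length of
$\und{a}_1,\dots,\und{a}_{k-1}$. The operad axioms give
\begin{align*}
\gamma(q;p_1,\dots,p_k\sigma,\dots,p_m)&=\gamma(q;\und{p})\,(\id\oplus\sigma\oplus\id)\quad,\\
\gamma(q;p_1,\dots,p_k\circ_i\phi(o),\dots,p_m)&=\gamma(q;\und{p})\circ_{l+i}\phi(o)\quad,
\end{align*}
the first by \eqref{eqn:equiv} and the second by \eqref{eqn:assoc} and \eqref{eqn:unit}.
So each relation in the $k$-th argument is sent to a relation of the same kind, and
$\mu$ is well defined. By Lemma \ref{lem:gen} again, the algebra axioms may be tested on
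generators. There, associativity and unitality are \eqref{eqn:assoc} and \eqref{eqn:unit}
for $\P$, applied in the first argument of $\iota$. Equivariance is the first identity in
\eqref{eqn:equiv} followed by \eqref{eqn:R1} for $\widehat{\sigma}$.
\sk

{\em The unit.} From \eqref{eqn:action} and \eqref{eqn:unit} we get
\begin{equation}\label{eqn:generated}
\iota(p;\und{a})\,=\,\mu(p;\eta_A\und{a})\quad.
\end{equation}
Together with \eqref{eqn:R2} for $p=\oone$, this yields
$\eta_A(\alpha(o;\und{a}))=\iota(\phi(o);\und{a})=\mu(\phi(o);\eta_A\und{a})$.
Thus $\eta_A$ is an $\O$-algebra morphism.
\sk

{\em The bijection.} Let $g:A\to RB$ be an $\O$-algebra morphism. By \eqref{eqn:generated},
a $\P$-algebra morphism $h$ with $h^\flat=g$ must be given by
\begin{equation}\label{eqn:h}
h\big(\iota(p;\und{a})\big)\,=\,\beta(p;g\und{a})\quad.
\end{equation}
Conversely, this formula respects \eqref{eqn:R1} because $\beta$ is equivariant. It respects
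\eqref{eqn:R2} because
\begin{equation*}
\beta\big(p\circ_i\phi(o);g\und{a}',g\und{a},g\und{a}''\big)
=\beta\big(p;g\und{a}',\beta(\phi(o);g\und{a}),g\und{a}''\big)
=\beta\big(p;g\und{a}',g\,\alpha(o;\und{a}),g\und{a}''\big)\quad.
\end{equation*}
On generators, the condition that the resulting $h$ preserves the actions is
\eqref{eqn:algassoc} for $\beta$. Finally, $h^\flat(a)=\beta(\oone;ga)=ga$.
\end{proof}

\subsection{Involutions}
We can now prove the main result, which is \cite[Theorem 6.6]{BSW} supplemented by a formula.

\begin{theo}\label{theo:main}
Let $(f,\phi):(\CCC,\O)\to(\DDD,\P)$ be a morphism of colored $\ast$-operads with values in a
cocomplete involutive closed symmetric monoidal category $(\MM,J,j)$.
\begin{itemize}
\item[(a)] There is a natural transformation $\lambda:LJ_\O\to J_\P L$ that makes $L\dashv R$
an involutive adjunction
\begin{equation}
(L,\lambda)\,:\,\big(\Alg(\O),J_\O,j\big)~\rightleftarrows~\big(\Alg(\P),J_\P,j\big)\,:\,(R,\id)\quad.
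\end{equation}
\item[(b)] Setting $\ast_{LA}:=\lambda_A\,(L\ast_A)$ and $\ast_{RB}:=R\ast_B$ lifts it to an adjunction
\begin{equation}
L\,:\,\astAlg(\O)~\rightleftarrows~\astAlg(\P)\,:\,R\quad.
\end{equation}
On generators, the involution of $LA$ is given by
\begin{equation}\label{eqn:star}
\iota(p;a_1,\dots,a_n)^\ast\,=\,\ovr{\iota}(p^\ast;a_1^\ast,\dots,a_n^\ast)\quad.
\end{equation}
\end{itemize}
\end{theo}
\begin{proof}
We write $J$ for both $J_\O$ and $J_\P$, so that $RJ=JR$ and $Rj=jR$ by Proposition
\ref{propo:invAlg}. In particular, $J\eta_A$ is an $\O$-algebra morphism $JA\to RJLA$.
Define $\lambda_A:LJA\to JLA$ by $\lambda_A^\flat=J\eta_A$. For all algebra morphisms
$h:LA\to B$ and $u:A'\to JA$, naturality of $\eta$ gives
\begin{equation}\label{eqn:key}
\big((Jh)\,\lambda_A\,(Lu)\big)^\flat\,=\,(JRh)\,(J\eta_A)\,u\,=\,J(h^\flat)\,u\quad.
\end{equation}
We use this identity repeatedly, together with the injectivity of $(-)^\flat$.
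\sk

(a) Let $g:A\to A'$ be an $\O$-algebra morphism and let $\epsilon$ be the counit, so that
$\epsilon_B^\flat=\id_{RB}$. By \eqref{eqn:key},
\begin{align*}
\big((JLg)\,\lambda_A\big)^\flat&=J(\eta_{A'}\,g)=\big(\lambda_{A'}\,(LJg)\big)^\flat\quad,\\
\big((J\lambda_A)\,\lambda_{JA}\,(Lj_A)\big)^\flat&=(J^2\eta_A)\,j_A=j_{RLA}\,\eta_A=j_{LA}^\flat\quad,\\
\big((J\epsilon_B)\,\lambda_{RB}\big)^\flat&=\id_{JRB}=\epsilon_{JB}^\flat\quad.
\end{align*}
These three lines say that $\lambda$ is natural, that $(L,\lambda)$ is an involutive functor
and that $\epsilon$ is involutive. The condition for $\eta$ to be involutive is
$(R\lambda_A)\,\eta_{JA}=J\eta_A$, which is the definition of $\lambda$.
\sk

(b) Let $A$ and $B$ be $\ast$-algebras. Then $RB$ is one as well, since $R$ commutes with $J$
and $j$. Taking $u=\ast_A$ in \eqref{eqn:key}, we obtain for every algebra morphism $h$ out of $LA$
\begin{equation}\label{eqn:keystar}
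\big((Jh)\,\ast_{LA}\big)^\flat\,=\,J(h^\flat)\,\ast_A\quad.
\end{equation}
For $h=\id$ this reads $\ast_{LA}^\flat=(J\eta_A)\,\ast_A$, so $\eta_A$ preserves involutions.
For $h=\ast_{LA}$ it then gives
\begin{equation*}
\big((J\ast_{LA})\,\ast_{LA}\big)^\flat=(J^2\eta_A)\,(J\ast_A)\,\ast_A=(J^2\eta_A)\,j_A=j_{LA}^\flat\quad,
\end{equation*}
so $LA$ is a $\ast$-algebra. For $h:LA\to B$, compare \eqref{eqn:keystar} with
$(\ast_B\,h)^\flat=\ast_{RB}\,h^\flat$. It follows that $h$ is a $\ast$-morphism if and only if
$h^\flat$ is. Hence \eqref{eqn:flat} restricts to a bijection between $\ast$-morphisms, which
is the desired adjunction. Lastly, \eqref{eqn:h} for $h=\ast_{LA}$ and the conjugate of
\eqref{eqn:generated} give
$\iota(p;\und{a})^\ast=\ovr{\mu}(p^\ast;(J\eta_A)\,\und{a}^\ast)=\ovr{\iota}(p^\ast;\und{a}^\ast)$.
\end{proof}

\begin{rem}
At no point did we use that $J$ preserves colimits or that $J_2$ and $J_0$ are invertible.
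Closedness of $\MM$ entered only in Lemma \ref{lem:gen}, so it may be weakened to the
requirement that $\otimes$ preserves colimits in each variable.
\end{rem}


\section{\label{sec:further}Further consequences}
\paragraph*{Symmetric sequences:}
Although we did not need it, the involutive monoidal category of \cite[Theorem 4.5]{BSW}
also follows from Lemma \ref{lem:conj}. Here we take as known the ordinary right closed
monoidal category of $\CCC$-colored symmetric sequences, see e.g.\ \cite{GambinoJoyal}.
Let $\pi$ be as in Remark \ref{rem:dictionary} and let $e:I\to I_\circ\prof{t}{t}$ be the
generator of the circle unit. The associator and unitors are determined by
\begin{equation}\label{eqn:circle}
\begin{gathered}
\mathsf{a}\,\pi\big(\pi(x;\und{y});\und{z}_1,\dots,\und{z}_m\big)
=\pi\big(x;\pi(y_1;\und{z}_1),\dots,\pi(y_m;\und{z}_m)\big)\quad,\\
\mathsf{l}\,\pi(e;x)=x=\mathsf{r}\,\pi(x;e,\dots,e)\quad.
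\end{gathered}
\end{equation}
By Lemma \ref{lem:gen} and equivariance, any morphism out of $(X\circ Y)\circ Z$,
$I_\circ\circ X$ or $X\circ I_\circ$ is determined by its values on the arguments of
$\mathsf{a}$, $\mathsf{l}$ or $\mathsf{r}$ displayed here.

\begin{propo}
Applying $J$ and $j$ componentwise makes $\CCC$-colored symmetric sequences an involutive
right closed monoidal category. Its structure maps $\kappa:JX\circ JY\to J(X\circ Y)$ and
$\kappa_0:I_\circ\to JI_\circ$ are given by $\kappa\,\pi=\ovr{\pi}$ and $\kappa_0\,e=\ovr{e}$.
\end{propo}
\begin{proof}
By Lemma \ref{lem:conj}~(a), $\ovr{\pi}$ is equivariant and natural in $X$ and $Y$, so $\kappa$
is well defined and natural. Evaluated on the arguments in \eqref{eqn:circle}, the
associativity and unit axioms for $(J,\kappa,\kappa_0)$ are the conjugates of the
identities \eqref{eqn:circle}. Since $(J\kappa)\,\kappa\,\pi=\ovr{\ovr{\pi}}$ and
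$(J\kappa_0)\,\kappa_0\,e=\ovr{\ovr{e}}$, monoidality of $j$ is Lemma \ref{lem:conj}~(b) for
$\pi$ and $e$. The equation $jJ=Jj$ holds componentwise.
\end{proof}

\begin{rem}
The tensor product of $\ast$-objects $X_1,\dots,X_n$ in $\MM$ carries the involution
$J_n\,(\ast\otimes\cdots\otimes\ast)$. A multimorphism between $\ast$-objects is thus a
$\ast$-morphism precisely when $m(\und{x})^\ast=\ovr{m}(\und{x}^\ast)$. Definition
\ref{def:astOp} asks that the components of $\O$ be $\ast$-objects and that all structure
maps satisfy this condition. So colored $\ast$-operads are colored operads in
$\ast$-objects, which is \cite[Proposition 5.4]{BSW}.
\end{rem}

\paragraph*{Algebraic quantum field theory:}
Let $\MM$ be the category of complex vector spaces. An orthogonal functor
$F:(\CC,\perp)\to(\DD,\perp)$ induces a morphism between the quantum field theory
$\ast$-operads of \cite[Section 7]{BSW}. The operations of the target operad are spanned by
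classes $[\sigma,\und{g}]$, where $\sigma$ is a permutation and $\und{g}$ is a list of
$\DD$-morphisms with common target. They satisfy
$[\sigma,\und{g}]\sigma'=[\sigma\sigma',\und{g}\sigma']$ and
$[\sigma,\und{g}]^\ast=[\rho\sigma,\und{g}]$, where $\rho$ is the order-reversal permutation.
Let $A$ be a theory with involution on $\CC$. By \eqref{eqn:R1}, its extension $(LA)_d$ is
spanned by the words
\begin{equation}
g_1(a_1)\cdots g_n(a_n)\,:=\,\iota\big([\id,\und{g}];\und{a}\big)\quad,\qquad
g_i:Fc_i\to d\quad,\quad a_i\in A_{c_i}\quad.
\end{equation}
Since $[\rho,\und{g}]=[\id,\und{g}\rho]\,\rho$, formula \eqref{eqn:star} and relation
\eqref{eqn:R1} give
\begin{equation}
\big(g_1(a_1)\cdots g_n(a_n)\big)^\ast\,=\,g_n(a_n^\ast)\cdots g_1(a_1^\ast)\quad.
\end{equation}
The involution on the extended theory is therefore the expected one: It takes the adjoint
of each local observable and reverses the order of the factors.


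\end{document}
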